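\documentclass{epl2}

\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\title{Hybrid spatio-temporal inequalities detect every entangled state}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{Hybrid inequalities and entanglement}
\institute{}

\abstract{Hybrid inequalities combine spatial correlations between two
particles with temporal correlations on each particle. They were
introduced as joint tests of local and noninvasive realism, but even
product states violate them. We characterize the hybrid correlations of
separable states in arbitrary dimension. We then show that every
entangled state, even a Bell-local or bound entangled one, violates an
explicit hybrid inequality that all separable states obey. The test
assumes the L\"uders update rule. It needs no calibrated observables,
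dimension bound, tomographic completeness or auxiliary entanglement.
One fixed set of $4d^2+1$ settings per party suffices for all states of
two $d$-level systems, and some states require $d^2-1$. If the spatial
correlators are damped by a factor $v$, the best hybrid inequalities
with $n$ settings detect entanglement down to $v=\Theta(n^{-1/2})$,
whereas all Bell correlation inequalities fail below $v=0.56$. For the
original hybrid inequality, whose classical and quantum bounds are $2$
and $2\sqrt2$, we prove a tight monogamy relation and the exact
separable bound $5/2$.}

\begin{document}
\maketitle

\section{Introduction}

Correlation inequalities test quantum mechanics (QM) in three ways.
Bell-type inequalities compare separated particles \cite{chsh},
contextuality inequalities compare compatible measurements on one
particle \cite{kcbs}, and Leggett-Garg inequalities compare measurements
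made in succession \cite{lg}. All three express the existence of a joint
distribution for the outcomes \cite{fine,mark}. Building on this, Das,
Aravinda, Srikanth and Home \cite{dash} used the method of Roy and Singh
(RS) \cite{rs} to derive \textit{hybrid} inequalities, which contain both
spatial and temporal correlators. Their main example has classical bound
$2$ and qubit bound $2\sqrt2$, and they found that a product state
reaches $3/\sqrt2$. Recent work on joint spatio-temporal correlations
also exhibits violations by separable states \cite{chen}. Breaking the
classical bound of a hybrid inequality is therefore not evidence of
entanglement.

Bell-type inequalities have the opposite limitation. A violation proves
entanglement, but some entangled states never give one \cite{werner}.
For instance, a two-qubit Werner state is entangled at visibility
$v>1/3$, yet is local for all generalized measurements up to $v=1/2$
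\cite{zc,renner}. The known tests that reach \textit{all} entangled
states each need something more. Entanglement witnesses need calibrated
observables \cite{hhh}. Buscemi's test needs trusted quantum inputs
\cite{buscemi}. The test of Bowles et al.\ is fully device-independent,
but needs two further parties and two auxiliary entangled sources
\cite{bowles}. The closest result to ours is that of Zhang et al.\
\cite{zhang}, whose noncontextuality inequalities need neither
calibration nor auxiliary sources. Their inequalities take linear
identities among the measurement operators as an input, and these
identities are inferred under an assumption of tomographic completeness.

In this work we show that hybrid inequalities detect every entangled
state with none of these ingredients. The reason is that an RS square,
evaluated by sequential measurements, directly measures the failure of a
linear identity among the observables. We assume the L\"uders update
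rule, which is the measurement model already used for quantum violations
of hybrid inequalities. Our test is thus not fully device-independent,
and its assumption differs from those of Refs.~\cite{bowles,zhang}
without being implied by them. The plan of first constraining the devices
and then evaluating a witness comes from Ref.~\cite{bowles}. Temporal
correlations were previously used to certify measurements on one system
\cite{maity,dmsm}, and local sequential measurements were combined with
spatial ones in Ref.~\cite{cabello}.

The article is arranged as follows. We first recall the RS method and
describe the classical, separable and quantum sets of hybrid
correlations. We then derive the inequalities that detect all entangled
states, and show that their number of settings is optimal up to a
constant factor. Next we find the optimal scaling of the noise tolerance.
A section on monogamy returns to the example of Ref.~\cite{dash}, after
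which we conclude.

\section{RS inequalities}

Alice has $n$ observables $X_j$ and Bob has $m$ observables $Y_k$, with
outcomes $\pm1$. In each run, either both parties measure once, or one
party measures two observables in succession. The shared state $\rho$
does not depend on this choice. Each setting is represented by one
Hermitian operator with square $\mathbb I$, whether it is measured first
or second. Any unitary evolution is absorbed into these operators. The
state, the operators and the dimensions are otherwise unknown.

Under the L\"uders rule, the outcome $\pm1$ of $X_j$ maps $\rho$ to
$\Pi_\pm\rho\Pi_\pm$, where $\Pi_\pm=(\mathbb I\pm X_j)/2$. Since
$\Pi_+X_k\Pi_+-\Pi_-X_k\Pi_-=\frac12\{X_j,X_k\}$, the temporal and spatial
correlators are \cite{fritz}
\begin{equation}
A_{jk}=\tfrac12\tr\rho\{X_j,X_k\},\quad
B_{jk}=\tfrac12\tr\rho\{Y_j,Y_k\},\quad
C_{jk}=\tr\rho\,X_jY_k .
\label{eq:corr}
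\end{equation}
We also write them as $\av{X_jX_k}$, $\av{Y_jY_k}$ and $\av{X_jY_k}$, and
collect them in the matrix
\begin{equation}
\Gamma=\begin{pmatrix}A&C\\ C^{T}&B\end{pmatrix},
\end{equation}
which has unit diagonal. A hybrid inequality is a linear inequality in
the entries of $\Gamma$.

The RS method starts from squares of linear forms in the observables. For
example, any assignment of values $\pm1$ satisfies
$(X_2-X_1+Y_1)^2+(X_1-Y_2+Y_1)^2\ge2$, because both brackets are odd.
Expanding gives the inequality of Ref.~\cite{dash},
\begin{equation}
F\equiv\av{X_1X_2}+\av{X_1Y_2}-\av{X_2Y_1}+\av{Y_1Y_2}\le2 .
\label{eq:F}
\end{equation}
We shall put the same squares to a different use. Let $Z$ be any real
linear form in the observables, and let $\av{Z^2}$ denote its square
expanded in the measured correlators. By Eq.~(\ref{eq:corr}),
$\av{Z^2}=\tr\rho Z^2$. For a pure state this reads
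\begin{equation}
\av{Z^2}=\|Z\psi\|^2 .
\label{eq:norm}
\end{equation}
An RS square therefore tests the identity $Z\psi=0$, even if the
observables in $Z$ are incompatible.

\section{Joint realism and separability}

Three convex sets of matrices $\Gamma$ are relevant. The set $\mathcal J$
arises from joint realism, i.e., from a joint distribution of all
outcomes. The sets $\mathcal S$ and $\mathcal Q$ arise from separable and
from arbitrary states, respectively, with any observables in any
dimension. A deterministic assignment is a product state of two
one-dimensional systems, so
$\mathcal J\subseteq\mathcal S\subseteq\mathcal Q$. For spatial
correlators alone the first two sets coincide, but for hybrid data they
differ.

\textit{Result 1.} The set $\mathcal Q$ consists of all positive
semidefinite matrices with unit diagonal. The set $\mathcal S$ is the
convex hull of the matrices $\Gamma$ with unit diagonal for which
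\begin{equation}
C=\alpha\beta^{T},\qquad A\succeq\alpha\alpha^{T},\qquad
B\succeq\beta\beta^{T}
\label{eq:sep}
\end{equation}
for some real vectors $\alpha$ and $\beta$.

The first statement merges the spatial theorem of Tsirelson \cite{tsi}
with the temporal one of Budroni et al.\ \cite{budroni}, and has the same
proof. Positivity follows from $\av{Z^2}\ge0$. Conversely, write $\Gamma$
as the Gram matrix of unit vectors $x_j,y_k\in\mathbb R^r$. Let
$\gamma_1,\dots,\gamma_r$ be traceless, anticommuting Hermitian unitaries
on some $\mathbb C^D$, and put $\gamma(x)=\sum_ix^i\gamma_i$. Then
\begin{equation}
X_j=\gamma(x_j),\qquad Y_k=\gamma(y_k)^{T}
\label{eq:cliff}
\end{equation}
reproduce $\Gamma$ on the state $|\Phi\rangle=D^{-1/2}\sum_l|ll\rangle$.

For the second statement, a product state satisfies Eq.~(\ref{eq:sep})
with $\alpha_j=\av{X_j}$ and $\beta_k=\av{Y_k}$, because covariance
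matrices are positive. The convex hull in question is compact, so it
contains the data of every separable state. Conversely, if
$A\succeq\alpha\alpha^T$, there are unit vectors $e,x_j$ with
$x_j\cdot x_k=A_{jk}$ and $e\cdot x_j=\alpha_j$. The observables
$\gamma(x_j)$ in the state $(\mathbb I+\gamma(e))/D$ then give $A$ and
$\alpha$. Bob does likewise, and mixtures are realized by direct sums.
This proves Result 1.

In particular, a concave function of $\Gamma$ is nonnegative on
$\mathcal S$ once it is nonnegative for all pure product states. We use
this repeatedly below.

\section{Hybrid inequalities for all entangled states}

Fix unit vectors $u_1,\dots,u_{d^2}\in\mathbb C^d$ whose projectors form
a basis of the Hermitian matrices. One choice is $|j\rangle$,
$(|j\rangle+|k\rangle)/\sqrt2$ and $(|j\rangle+i|k\rangle)/\sqrt2$, with
$j<k$. Let $W\ne0$ be a Hermitian operator on
$\mathbb C^d\otimes\mathbb C^d$ that is nonnegative on product states.
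After rescaling, it can be written as
\begin{equation}
W=\sum_{a,b}w_{ab}\,\proj{u_a}\otimes\proj{u_b},\qquad
\sum_{a,b}|w_{ab}|=1 .
\label{eq:W}
\end{equation}
The vectors $u_a$ serve only to fix the coefficients of the inequality.
Nothing is assumed about their relation to the actual devices.

Alice has $4d^2+1$ settings, labelled $X_0$, $X_a$ and $X_{as}$, where
$a=1,\dots,d^2$ and $s=0,1,2$. From them we build the linear forms
\begin{equation}
P_a=\tfrac12(X_0-X_a),\qquad M_a=\tfrac12(X_0+X_a),\qquad
D_{as}=X_{as}-M_a .
\end{equation}
Put $\omega=e^{2\pi i/3}$. Let $\{c^\nu\}$ be an orthonormal basis of the
space of real vectors $c=(c_{as})$ that satisfy
\begin{equation}
\sum_{a,s}c_{as}\,\omega^su_a=0 .
\label{eq:rel}
\end{equation}
To these relations we attach the sum of RS squares
\begin{equation}
T_A=\frac13\sum_\nu
\Big\langle\Big(\sum_{a,s}c^\nu_{as}D_{as}\Big)^2\Big\rangle ,
\label{eq:TA}
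\end{equation}
which contains only Alice's temporal correlators. Bob's forms $P'_b$ and
his sum $T_B$ are defined in the same way from $Y_0,Y_b,Y_{bs}$. Finally,
let
\begin{equation}
G=\sum_{a,b}w_{ab}\av{P_aP'_b},\qquad
T=T_A+T_B+\av{(X_0-Y_0)^2}.
\end{equation}

\textit{Result 2.} Every $\Gamma\in\mathcal S$ satisfies
\begin{equation}
G+5\sqrt T\ge0,
\label{eq:main}
\end{equation}
and hence, for every $\kappa>0$, the linear hybrid inequality
\begin{equation}
G+\frac{5}{2\kappa}\,T\ge-\frac{5\kappa}{2}.
\label{eq:mainlin}
\end{equation}
Every entangled state, in finite or infinite dimension, violates
Ineq.~(\ref{eq:mainlin}) for some $d$, $W$ and $\kappa$. For states on
$\mathbb C^d\otimes\mathbb C^d$, the measurements that give the violation
can be chosen independently of the state.

The constant $5$ depends neither on $d$ nor on the dimension of the
devices. The proof has three steps. The first two give
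Ineq.~(\ref{eq:main}), from which Ineq.~(\ref{eq:mainlin}) follows by
$2\sqrt T\le\kappa+T/\kappa$. The third gives the violation.

\textit{One party.} Let Alice hold a pure state $\psi$ of any dimension,
and put $\epsilon_A=\sqrt{T_A}$ and $\delta_A=\|\psi-X_0\psi\|$. We claim
that there is a $d\times d$ matrix $\sigma\succeq0$ such that, for all
$a$,
\begin{equation}
\big|\av{P_a}-\langle u_a|\sigma|u_a\rangle\big|\le
\Delta_A\equiv\delta_A+2\epsilon_A+\epsilon_A^2 .
\label{eq:one}
\end{equation}
To see this, regard her Hilbert space as a real one, with scalar product
$\xi\cdot\zeta=\mathrm{Re}\langle\xi|\zeta\rangle$. Put $p_a=P_a\psi$ and
$m_a=M_a\psi$. Since $X_0\psi$ and $X_a\psi$ are unit vectors, we have
$p_a\cdot m_a=0$ and $\|p_a\|^2+\|m_a\|^2=1$. As $X_0\psi=p_a+m_a$, it
follows that $X_0\psi\cdot p_a=1-\|m_a\|^2$. Comparison with
$\av{P_a}=\psi\cdot p_a$ gives
\begin{equation}
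\big|\av{P_a}-1+\|m_a\|^2\big|\le\delta_A .
\label{eq:step1}
\end{equation}

Next we remove the part of the vectors $D_{as}\psi$ that breaks the
relations (\ref{eq:rel}). Define
\begin{equation}
h_{as}=\sum_\nu c^\nu_{as}\sum_{a',s'}c^\nu_{a's'}D_{a's'}\psi .
\end{equation}
Orthonormality of the $c^\nu$, together with Eq.~(\ref{eq:norm}), gives
$\sum_{a,s}\|h_{as}\|^2=3\epsilon_A^2$. It also gives
$\sum_{a,s}c_{as}(D_{as}\psi-h_{as})=0$ for every $c$ obeying
Eq.~(\ref{eq:rel}). The vectors $\omega^su_a$ span $\mathbb C^d$ over the
reals. There is therefore a real-linear map $L$ from $\mathbb C^d$ to
Alice's space with $L(\omega^su_a)=D_{as}\psi-h_{as}$, that is,
\begin{equation}
X_{as}\psi=m_a+L(\omega^su_a)+h_{as}.
\label{eq:dec}
\end{equation}
Like any real quadratic form on $\mathbb C^d$, the function $\|L(u)\|^2$
equals $\langle u|\sigma|u\rangle+\mathrm{Re}(u^T\tau u)$, with $\sigma$
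Hermitian and $\tau$ complex symmetric. Since $\sum_s\omega^{2s}=0$,
\begin{equation}
\frac13\sum_s\|L(\omega^su)\|^2=\langle u|\sigma|u\rangle ,
\end{equation}
and so $\sigma\succeq0$.

Now fix $a$, and equip triples of vectors with the norm
$(\frac13\sum_s\|\xi_s\|^2)^{1/2}$. In Eq.~(\ref{eq:dec}), the triple on
the left has norm $1$, and the triple $h_{as}$ has norm at most
$\epsilon_A$. Because $\sum_sL(\omega^su_a)=L(0)=0$, the triple
$m_a+L(\omega^su_a)$ has squared norm
$\|m_a\|^2+\langle u_a|\sigma|u_a\rangle$. By the triangle inequality its
norm is within $\epsilon_A$ of $1$, so that
\begin{equation}
\big|\|m_a\|^2+\langle u_a|\sigma|u_a\rangle-1\big|
\le2\epsilon_A+\epsilon_A^2 .
\end{equation}
Together with Eq.~(\ref{eq:step1}), this proves Eq.~(\ref{eq:one}).

\textit{Two parties.} The function $G+5\sqrt T$ is concave, so it
suffices to consider a pure product state. We always have $G\ge-1$, since
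$\|P_a\|,\|P'_b\|\le1$. We may therefore assume that $\sqrt T<1/5$. Then
\begin{equation}
\eta\equiv\av{(X_0-Y_0)^2}=2-2\av{X_0}\av{Y_0}<2,
\end{equation}
so $\av{X_0}$ and $\av{Y_0}$ have the same sign. Reversing all
observables of both parties leaves $\Gamma$ unchanged, and we may take
this sign to be positive. It follows that
$\delta_A^2=2-2\av{X_0}\le\eta$, and likewise $\delta_B^2\le\eta$. By the
Cauchy-Schwarz inequality,
\begin{equation}
\Delta\equiv\Delta_A+\Delta_B
\le2(\sqrt\eta+\epsilon_A+\epsilon_B)+T
\le2\sqrt{3T}+T\le3.7\sqrt T .
\end{equation}
Let $\sigma$ and $\sigma'$ be the matrices given by Eq.~(\ref{eq:one})
for Alice and Bob. As $|\av{P_a}|,|\av{P'_b}|\le1$, the product
$\av{P_a}\av{P'_b}$ differs from
$\langle u_a|\sigma|u_a\rangle\langle u_b|\sigma'|u_b\rangle$ by at most
\begin{equation}
\Delta_A+\Delta_B+\Delta_A\Delta_B\le\Delta+\tfrac14\Delta^2\le5\sqrt T .
\end{equation}
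Summing with the weights $w_{ab}$, we obtain
$G\ge\tr W(\sigma\otimes\sigma')-5\sqrt T$. The trace is nonnegative
because $\sigma,\sigma'\succeq0$. This proves Ineq.~(\ref{eq:main}).

\textit{The violation.} An entangled state $\rho$ on
$\mathbb C^d\otimes\mathbb C^d$ has a witness $W$ of the form
(\ref{eq:W}) with $\tr W\rho<0$ \cite{hhh}. Unequal dimensions are
handled by embedding. In infinite dimension, some compression of $\rho$
to a finite product subspace is entangled, since otherwise $\rho$ would
be a trace-norm limit of separable states. We then take $W$ and the $u_a$
on that subspace.

Alice adjoins one unoccupied level $|\!\perp\rangle$ to her system, and
chooses $X_0=\mathbb I$, $X_a=\mathbb I-2\proj{u_a}$ and
\begin{equation}
X_{as}=\mathbb I-\proj{u_a}-\proj{\perp}
+\omega^s|u_a\rangle\langle\perp|
+\omega^{-s}|\!\perp\rangle\langle u_a| .
\label{eq:honest}
\end{equation}
The last operator is the reflection that exchanges $|\!\perp\rangle$ and
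$\omega^s|u_a\rangle$. Now $P_a=\proj{u_a}$. On vectors orthogonal to
$|\!\perp\rangle$, the form $D_{as}$ acts as
$|\!\perp\rangle\langle\omega^su_a|$. Every square in Eq.~(\ref{eq:TA})
therefore vanishes, by Eq.~(\ref{eq:rel}). With the same choice for Bob,
\begin{equation}
T=0,\qquad G=\tr W\rho<0 .
\end{equation}
Hence Ineq.~(\ref{eq:mainlin}) is violated whenever
$\kappa<\frac25|\tr W\rho|$. This completes the proof of Result 2.

The test does not require perfect devices, since any data with
$G<-5\sqrt T$ certify entanglement. We add three consequences and
extensions.

\textit{No semidefinite description.} The set $\mathcal J$ is a polytope,
and $\mathcal Q$ is defined by one matrix inequality. In contrast, for
$n,m\ge37$ the set $\mathcal S$ is not the projection of the feasible set
of any finite semidefinite program. Indeed, take the above measurements
with $d=3$. The map $\rho\mapsto\Gamma(\rho)$ is linear, and by Result 2
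a state is separable exactly when $\Gamma(\rho)\in\mathcal S$. A
semidefinite representation of $\mathcal S$ would thus give one of the
separable states on $\mathbb C^3\otimes\mathbb C^3$. Fawzi has proved
that these have none \cite{fawzi}.

\textit{More parties.} For $N$ parties, let $W$ be nonnegative on fully
product states, and let $G$ contain the $N$-body spatial correlators. Let
$T$ be the sum of the $N$ terms (\ref{eq:TA}) and of
$\eta=2-2\av{X_0Y_0Z_0\cdots}$. Fully separable states then obey
$G+3N\sqrt T\ge0$. To check this, take a pure product state with
$3N\sqrt T<1$. Reversing the observables of an even number of parties
makes all the means $\av{X_0},\av{Y_0},\dots$ positive, so that each
$\delta_i^2\le\eta$. Hence
$x\equiv\sum_i\Delta_i\le\sqrt{(N^2+4N)T}+T\le1.82N\sqrt T<0.61$. The
error in each product is at most $e^x-1\le x+x^2\le3N\sqrt T$. The
measurements (\ref{eq:honest}) again give $T=0$, so every state that is
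not fully separable is detected.

\textit{Unsharp measurements.} Projectivity can be tested instead of
assumed. Let a setting have effects $E_\pm=(\mathbb I\pm X)/2$, with
$\|X\|\le1$, and L\"uders update
$\rho\mapsto\sqrt{E_\pm}\rho\sqrt{E_\pm}$. Measuring it twice gives the
correlator $\tr\rho X^2$. Suppose that this is at least $1-\mu$ for every
setting. Let $\bar X=\mathrm{sgn}\,X$, with $\mathrm{sgn}\,0=1$, and let
$\bar\Pi_\pm$ be its spectral projectors. The isometries
$J=\sum_\pm|\pm\rangle\otimes\sqrt{E_\pm}$ and
$\bar J=\sum_\pm|\pm\rangle\otimes\bar\Pi_\pm$ satisfy
\begin{equation}
(J-\bar J)^\dagger(J-\bar J)
=2\,\mathbb I-2\sqrt{(\mathbb I+|X|)/2}\le\mathbb I-X^2 ,
\end{equation}
and also $(X-\bar X)^2\le\mathbb I-X^2$. On a purification $\Psi$ of
$\rho$, both differences therefore have norm at most $\sqrt\mu$.

A temporal correlator equals
$\langle J_j\Psi|\sigma_z\otimes X_k|J_j\Psi\rangle$. Replacing $J_j$ by
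$\bar J_j$ changes it by at most $2\sqrt\mu$, and turns it into
$\mathrm{Re}\langle\Psi|\bar X_jX_k|\Psi\rangle$. Replacing $X_k$ by
$\bar X_k$ then costs at most $\sqrt\mu$. A spatial correlator changes by
at most $2\sqrt\mu$. Each of our linear inequalities thus remains valid
when relaxed by $3\lambda\sqrt\mu$, where $\lambda$ is the sum of the
moduli of its coefficients. The measurements (\ref{eq:honest}) have
$\mu=0$, so all entangled states are still detected.

\section{Number of settings}

The quadratic growth in Result 2 cannot be avoided, even if the
measurements are tailored to the state.

\textit{Result 3.} For every $d\ge2$ there is an entangled state on
$\mathbb C^d\otimes\mathbb C^d$ whose hybrid correlations lie in
$\mathcal S$ whenever Alice has fewer than $d^2-1$ settings. This holds
for all local ancillas and observables, and for any number of settings on
Bob's side.

Related bounds are known for measuring a given witness \cite{guhne}, and
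for one measurement that must work for all states \cite{carmeli}. Here we
must exclude all inequalities and all measurements for a single state.

Let $V$ be the swap operator. The Werner states
$\rho_t\propto\mathbb I-tV$ are entangled for $1/d<t\le1$ \cite{werner}.
The boundary state $\rho_*=\rho_{1/d}$ is the uniform mixture of the
states $|u\rangle|u'\rangle$ with $u\perp u'$. This is because that
mixture commutes with every $U\otimes U$ and gives $V$ the mean value
zero.

Suppose that, for a sequence $t\downarrow1/d$, the state $\rho_t$ gives
$\Gamma\notin\mathcal S$ with at most $d^2-2$ settings for Alice. Average
her observables over her ancilla to obtain operators on $\mathbb C^d$. By
counting dimensions, some traceless Hermitian $H_t$ with $\tr H_t^2=1$ is
orthogonal to all of them. Adding $H_t\otimes K$ to $\rho_t$, with $K$
traceless and Hermitian, changes neither $C$ nor the reduced states, and
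hence does not change $\Gamma$. The affine space
$\{\rho_t+H_t\otimes K\}$ therefore contains no separable state.

Separate this space from the compact set of separable states by a
hyperplane, and absorb the constant into a multiple of $\mathbb I$. We
obtain an operator $W_t$ of unit norm that is nonnegative on product
states, with $\tr W_t\rho_t<0$ and $\tr W_t(H_t\otimes K)=0$ for all such
$K$. Along a subsequence, $W_t\to W$ and $H_t\to H$. The limit $W\ne0$ is
nonnegative on product states, and
\begin{equation}
\tr W\rho_*\le0,\qquad \tr W(H\otimes H)=0 .
\label{eq:limit}
\end{equation}

The first condition forces $W$ to be a multiple of $V$. This is the known
exposedness of the transposition map \cite{marc}, and the argument is
short. The mean of $W$ must vanish in every state $|u\rangle|u'\rangle$
with $u\perp u'$. The positive operator $\langle u|W|u\rangle$ on Bob's
space thus equals $f(u)\proj u$ for some number $f(u)$. Summing over any
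orthonormal basis that contains $u$ shows that $u$ is an eigenvector of
$\tr_AW$, with eigenvalue $f(u)$. As this holds for every $u$, the
function $f$ is constant, and $W=fV$ with $f\neq0$. But then
$\tr W(H\otimes H)=f\tr H^2\ne0$, contrary to Eq.~(\ref{eq:limit}).

Result 3 therefore holds for every $\rho_t$ with $t$ close enough to
$1/d$ from above. The number of settings per party needed to detect all
entangled states lies between $d^2-1$ and $4d^2+1$.

\section{Noise tolerance}

Let $\Gamma_v$ be obtained from $\Gamma$ by replacing $C$ with $vC$,
where $0\le v\le1$. For the observables (\ref{eq:cliff}), this is the
effect of replacing $\proj\Phi$ with
$v\proj\Phi+(1-v)\mathbb I/D^2$. Tsirelson showed that $vC$ obeys all Bell
correlation inequalities when $v\le1/K_G$, where $K_G$ is Grothendieck's
constant \cite{tsi}. Since $K_G<1.783$ \cite{krivine}, spatial
correlators alone reveal no entanglement for $v\le0.56$, however many
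settings are used. For hybrid correlations there is no such floor.

Take $m=n$, and let $v_n$ be the largest $v$ such that
$\Gamma_v\in\mathcal S$ for all $\Gamma\in\mathcal Q$. Let $r(n)$ be the
largest integer $r$ with $r(r+1)/2\le n$.

\textit{Result 4.} If $\Gamma\in\mathcal Q$ has rank $r$, then
$\Gamma_v\in\mathcal S$ for all $v\le1/r$. For every $r$ this threshold
is attained with $r(r+1)/2$ settings per party. Moreover,
\begin{equation}
r(n)\le1/v_n\le r(2n),
\label{eq:vn}
\end{equation}
so that $1/v_n$ lies between $(\sqrt2-o(1))\sqrt n$ and $2\sqrt n$.

To see this, write $\Gamma$ as the Gram matrix of vectors
$x_j,y_k\in\mathbb R^r$. For each coordinate $i$, the choice
$\alpha_j=x_j^i$ and $\beta_k=y_k^i$ satisfies the last two conditions of
Eq.~(\ref{eq:sep}). Averaging $\alpha\beta^T$ over $i$ gives $C/r$, so
$\Gamma_{1/r}\in\mathcal S$. Mixing with $\alpha=\beta=0$ covers all
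smaller $v$.

An extreme point of $\mathcal Q$ has rank at most $r(2n)$ \cite{litam}.
Otherwise, some symmetric matrix $H\ne0$ would have zero quadratic form
on all $2n$ vectors, and the scalar products defined by
$\mathbb I\pm\epsilon H$ would split $\Gamma$ into two other points of
$\mathcal Q$. Decomposing any $\Gamma$ into extreme points gives the
right half of Eq.~(\ref{eq:vn}).

For the remaining claims, give Alice the settings $X_i$ and $X_{ij}$,
with $1\le i\le r$ and $i<j\le r$. Consider the RS squares
\begin{equation}
R_A=\sum_{i<j}\av{(X_i+X_j-\sqrt2\,X_{ij})^2},
\end{equation}
define $R_B$ likewise, and put $R=R_A+R_B$. The same pattern of settings
occurs in Slofstra's XOR games \cite{slofstra}. We claim that on
$\mathcal S$, for every $\kappa>0$,
\begin{equation}
\sum_{i=1}^r\av{X_iY_i}\le1+2\sqrt R\le1+\kappa+R/\kappa .
\label{eq:cliffineq}
\end{equation}

By concavity it suffices to take a pure product state. Put
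$\ell=\|(X_i+X_j)\psi\|\le2$ and
$\epsilon_{ij}=\|(X_i+X_j-\sqrt2X_{ij})\psi\|$. Then
$|\ell-\sqrt2|\le\epsilon_{ij}$ and $2\av{X_iX_j}=\ell^2-2$, so
$|\av{X_iX_j}|\le(1+1/\sqrt2)\epsilon_{ij}$. The $r\times r$ matrix
$(\av{X_iX_j})$ is thus within $(1+\sqrt2)\sqrt{R_A}$ of the identity in
Frobenius norm. By Eq.~(\ref{eq:sep}), its largest eigenvalue is at least
$\sum_i\av{X_i}^2$. Hence $\sum_i\av{X_i}^2\le1+(1+\sqrt2)\sqrt{R_A}$,
and similarly for Bob. It follows that
\begin{equation}
\sum_i\av{X_i}\av{Y_i}
\le1+\frac{1+\sqrt2}{2}\big(\sqrt{R_A}+\sqrt{R_B}\big)\le1+2\sqrt R ,
\end{equation}
which proves the claim.

Now use Eq.~(\ref{eq:cliff}) with $x_i=y_i=e_i$ and
$x_{ij}=y_{ij}=(e_i+e_j)/\sqrt2$, where the $e_i$ are orthonormal. Then
$R=0$, and the left side of Ineq.~(\ref{eq:cliffineq}) equals $rv$. The
inequality is violated for every $v>1/r$ once $\kappa$ is small enough.
This completes the proof of Result 4.

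For $r=3$ the $\gamma_i$ can be taken to be the Pauli matrices. Six spin
measurements per party, with no extra level, thus detect the two-qubit
Werner states in the whole entangled range $v>1/3$.

\section{Monogamy inequalities}

We now return to Ineq.~(\ref{eq:F}). Let a third party, Charlie, have
observables $Z_1,Z_2$. Let $F_{AB}$ and $F_{AC}$ be the values of $F$ for
the two pairs, with the same observables for Alice.

\textit{Result 5.} In any dimension,
\begin{equation}
F_{AB}+F_{AC}\le5 .
\label{eq:mono}
\end{equation}
The maxima of $F$ over $\mathcal J$, $\mathcal S$ and $\mathcal Q$ are
$2$, $5/2$ and $2\sqrt2$, respectively.

The proof uses anticommutation, as do known proofs of Bell monogamy
\cite{kprlk}. Put $X_\pm=(X_1\pm X_2)/2$, and similarly for $Y$ and $Z$.
Then $X_+^2+X_-^2=\mathbb I$ and $\{X_+,X_-\}=0$, and $F_{AB}$ is the mean
of
\begin{equation}
\hat F_{AB}=2-2X_-^2-2Y_-^2+2(X_-Y_+-X_+Y_-).
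\end{equation}
Define $U_1=X_-Y_+-X_+Z_-$ and $U_2=X_-Z_+-X_+Y_-$. The cross terms in
their squares cancel, because Bob's operators commute with Charlie's.
Hence $U_1^2=X_-^2Y_+^2+X_+^2Z_-^2\le X_-^2+Z_-^2$, and likewise
$U_2^2\le X_-^2+Y_-^2$. Therefore
\begin{equation}
\hat F_{AB}+\hat F_{AC}\le4+2\sum_{i=1}^2(U_i-U_i^2)
=5-2\sum_{i=1}^2\big(U_i-\tfrac12\big)^2\le5 .
\end{equation}

For a product state we can give Charlie a copy of Bob's state and
observables. Ineq.~(\ref{eq:mono}) then yields $F\le5/2$, which extends
to $\mathcal S$ by convexity. To attain it, let both qubits be in
$|0\rangle$ and let $Y_1=Y_2=\sigma_z$. Let $X_1$ and $X_2$ be spin
components at $60^\circ$ and $120^\circ$ from the $z$ axis in the $xz$
plane. The four terms of $F$ then contribute
$\frac12+\frac12+\frac12+1$. With a copy for Charlie, this also saturates
Ineq.~(\ref{eq:mono}). Finally, by Result 1,
$F=x_1\cdot(y_2+x_2)+y_1\cdot(y_2-x_2)$ for arbitrary unit vectors, and
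the maximum of this expression is $2\sqrt2$. This proves Result 5.

The product-state value $3/\sqrt2$ of Ref.~\cite{dash} is thus not
optimal. That paper's concluding statement that product states give the
maximal violation does not hold for Ineq.~(\ref{eq:F}), since any value
$F>5/2$ requires entanglement.

By Ineq.~(\ref{eq:mono}), Alice can exceed $5/2$ with at most one
partner. No such restriction applies to Ineq.~(\ref{eq:cliffineq}).
Applying the optimal $1\to k$ cloner \cite{gm} to half of a Bell pair
leaves Alice with visibility $(k+2)/(3k)>1/3$ with each of $k$ partners.
All of them then violate the six-setting inequality with her.

\section{Conclusion and discussions}

Hybrid inequalities have a separable bound that lies between their
classical and quantum bounds. With this bound they form a complete test
of entanglement. The number of settings needed for two $d$-level systems
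is $\Theta(d^2)$, and the critical visibility with $n$ settings is
$\Theta(n^{-1/2})$. We have not found the sharp constants, which our
bounds fix up to asymptotic factors of $4$ and $\sqrt2$, respectively.

Some assumption on the measurement update is unavoidable for these data.
A device that remembers its first setting and outcome can produce any
temporal correlators, so a classical source could then imitate every
Bell-local state. How far the L\"uders rule can be weakened remains open.

Entanglement is a precondition for secure key distribution \cite{curty}.
A cryptographic use of hybrid inequalities with an untrusted source and
uncalibrated devices must therefore rest on the separable bound, not on
the classical one. Result 2 allows this precondition to be verified for
any entangled source. Deriving key rates from Ineqs.~(\ref{eq:main}) and
(\ref{eq:mono}) is a natural next problem.

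\end{document}
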